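\documentclass[letterpaper, 11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{thmhyp}{Theorem \ref{thm:hyp}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Figure-eight curves of equal length in $q$-differential metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: Bankovic proved that, for any $q_0$, a closed oriented surface of genus at least $2$ carries arbitrarily large families of distinct closed curves whose lengths agree in every flat metric defined by a $q$-differential with $q\leq q_0$. We give a short proof with explicit curves. They are words $a^ita^jt^{-1}$ with $i+j$ fixed, and their geodesic representatives are figure eights made of two geodesic loops at one point.

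\section{Introduction}
\label{sec:intro}

Let $S$ be a closed oriented surface of genus at least $2$, and let $\mathcal{C}(S)$ be the set of nontrivial free homotopy classes of closed curves on $S$. Using trace identities of Horowitz \cite{horowitz}, Randol \cite{randol} found arbitrarily large subsets of $\mathcal{C}(S)$ whose members no hyperbolic metric can tell apart by length. Leininger \cite{leininger} asked which other families of metrics have such coincidences, and showed that the metrics defined by quadratic differentials do.

Let $Flat(S,q)$ be the family of metrics defined by $q$-differentials (see Section~\ref{sec:background}), and let $l_m(\gamma)$ be the least $m$-length of a curve in the class $\gamma$. Write $\gamma\equiv_q\gamma'$ when $l_m(\gamma)=l_m(\gamma')$ for all $m\in Flat(S,q)$. Bankovic \cite{bankovic} answered Leininger's question for all of these families. Our purpose is to give a simpler proof of her theorem.

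\begin{thmmain}
Given $q_0,k\in\mathbb{Z}_+$, there are pairwise distinct $\gamma_1,\ldots,\gamma_k\in\mathcal{C}(S)$ that lie in a single $\equiv_q$-class for every $q\leq q_0$.
\end{thmmain}

The curves can be written down at once. Take any $a,t\in\pi_1(S)$ whose axes in the hyperbolic plane cross, such as the two standard generators of a handle. Then $\gamma_i$ is the class of
\begin{equation}\label{eq:curves}
a^{n+i}\,t\,a^{n-i}\,t^{-1},\qquad i=1,\ldots,k,\qquad n=2q_0+k+1.
\end{equation}
Bankovic also showed that $\equiv_q$ does not imply equality of hyperbolic lengths. The same curves give this in a stronger form.

\begin{thmhyp}
The curves in Theorem~\ref{thm:main} can be chosen to have pairwise different lengths in every hyperbolic metric on $S$.
\end{thmhyp}

The proof in \cite{bankovic}, the only earlier one we know of for general $q$, has three stages. Ergodicity of the geodesic flow and a count of crossing angles produce a curve that is not the core of a flat cylinder in any of the metrics. Barrier rays then control the geodesics between linked lifts of this curve. Finally, a convex hull is folded into a metric $2$-complex with a locally convex map to $S$, and lengths are compared in that complex.

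Two observations let us dispense with the special curve, the barriers and the $2$-complex. First, cylinders do no harm, because a geodesic loop that winds many times around a cylinder stays on the core geodesic nearest to its base point. Second, two such loops fit together into a closed geodesic if they are based at a point where two suitable geodesic lines cross.

Section~\ref{sec:background} fixes notation and lists the standard facts that we use. Section~\ref{sec:proof} contains the proofs.

\medskip

{\bf Notes}: We keep two ideas from \cite[Section 5]{bankovic}. One is to use high powers of two conjugate elements. The other is to play the turning of at least $2\pi/q$ per period against the Gauss--Bonnet formula, which we do in the proof of Lemma~\ref{lem:loop}. No result of that paper is assumed. For one fixed metric, exactly linear growth of length under repeated twisting about a non-cylinder curve appears in the work of Duchin, Leininger and Rafi \cite{dlr} and of Loving \cite[Section 3]{loving}. Lemma~\ref{lem:eight} is a formula of the same kind, but it allows cylinder curves and its threshold depends only on $q$. For $q=2$, equivalent curves in a pair of pants were studied in \cite[Section 6]{leininger}.

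\section{Background}
\label{sec:background}

\subsection{Flat metrics}

A \emph{flat metric} on $S$ is a path metric that is locally Euclidean except at finitely many cone points $y$, each of cone angle $c(y)\geq 2\pi$. Parallel transport around a loop that misses the cone points is a rotation, called the \emph{holonomy} of the loop. As in \cite{bankovic}, $Flat(S,q)$ is the set of flat metrics for which all these rotation angles lie in $\frac{2\pi}{q}\mathbb{Z}$. These are the metrics induced by holomorphic $q$-differentials, but only the holonomy condition is used below.

\begin{prop}[Gauss--Bonnet formula]\label{prop:gb}
Let $D$ be a closed disk with a flat metric and polygonal boundary, and let $\theta(y)$ be its interior angle at $y\in\partial D$. Then
$$\sum_{y\in\partial D}(\pi-\theta(y))=2\pi+\sum_{y\in D\setminus\partial D}(c(y)-2\pi)\geq 2\pi.$$
\end{prop}

\noindent This follows from Euler's formula by cutting $D$ into Euclidean triangles and adding their angles.

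\subsection{Closed curves and axes}

Fix a hyperbolic metric on $S$. It identifies the universal cover $\widetilde S$ with $\mathbb{H}^2$, and $\pi_1(S)$ with a subgroup of $PSL_2(\mathbb{R})$. Each $g\neq 1$ in $\pi_1(S)$ has an attracting fixed point $g^+$ and a repelling fixed point $g^-$ on the circle $\partial\mathbb{H}^2$. Two pairs of points on this circle \emph{link} if the four points are distinct and the pairs alternate.

Let $m$ be a flat metric and $d$ the lifted path metric on $\widetilde S$. Geodesics and axes are taken with respect to $d$ unless they are called hyperbolic. We write $l_m(g)$ for the length of the free homotopy class of $g$. We use the following facts from \cite{bridson}.

\begin{enumerate}
\item[(G1)] The space $(\widetilde S,d)$ is proper and CAT(0). Thus any two points $x,y$ are joined by a unique geodesic $[x,y]$, and every local geodesic is a geodesic. Geodesics are straight away from the cone points, and make an angle of at least $\pi$ on each side at a cone point. (Chapters II.1, II.4 and II.5.)

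\item[(G2)] Every $g\neq1$ has an \emph{axis}, that is, a $g$-invariant geodesic line, and $g$ translates each of its axes by $l_m(g)$. The union $\Min(g)$ of the axes of $g$ is closed. (Chapter II.6.)

\item[(G3)] The identity $(\widetilde S,d)\to\mathbb{H}^2$ is a quasi-isometry, and it identifies the boundary at infinity of $(\widetilde S,d)$ with $\partial\mathbb{H}^2$. There is a unique geodesic ray $[x,\xi)$ from any $x\in\widetilde S$ to any $\xi\in\partial\mathbb{H}^2$. Any two distinct points of $\partial\mathbb{H}^2$ are the ends of a geodesic line, and every axis of $g$ runs from $g^-$ to $g^+$. (Chapters I.8, II.8 and III.H.)
\end{enumerate}

By the Jordan curve theorem, a geodesic line cuts $\widetilde S$ into two half-planes, and two geodesic lines whose ends link must meet.

\section{Figure-eight curves and the relations $\equiv_q$}
\label{sec:proof}

Our goal is the following.

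\begin{thm}\label{thm:main}
Given $q_0,k\in\mathbb{Z}_+$, there are pairwise distinct $\gamma_1,\ldots,\gamma_k\in\mathcal{C}(S)$ that lie in a single $\equiv_q$-class for every $q\leq q_0$.
\end{thm}

Here is the plan. Once a geodesic loop has wound more than $2q$ times around a closed curve, each further turn adds exactly the length of that curve and changes nothing near the base point. We choose the base point so that two such loops form a closed geodesic. If both loops wind around the same homotopy class, turns can then be moved from one to the other at no cost in length.

\begin{lem}\label{lem:loop}
Let $m\in Flat(S,q)$, $g\in\pi_1(S)\setminus\{1\}$ and $x\in\widetilde S$. For integers $n>2q$,
\begin{enumerate}
\item[(i)] $[x,g^nx]$ and $[x,g^+)$ share an initial segment of positive length, and
\item[(ii)] $d(x,g^nx)-n\,l_m(g)$ does not depend on $n$.
\end{enumerate}
\end{lem}

\begin{proof}
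Put $\ell=l_m(g)$. Let $p$ be a point of $\Min(g)$ nearest to $x$, and let $A$ be the axis of $g$ through $p$.

\medskip
\noindent\emph{Claim:} The ray $[x,g^+)$ passes through $g^qp$ and follows $A$ from there on.
\medskip

This is clear if $x=p$. Otherwise $x\notin A$. Let $H$ be the closed half-plane bounded by $A$ that contains $x$, and write $\pi+e(y)$ for the angle of $H$ at $y\in A$. Then $e\geq0$, and $e$ vanishes off the cone points. Since $g$ preserves orientation, it preserves $H$ and $e$. Let $E$ be the sum of $e$ over one period, that is, over a half-open segment of $A$ of length $\ell$.

We first show that $E\geq 2\pi/q$. For small $\epsilon>0$ with $\epsilon<d(x,p)$, the points of $H$ at distance $\epsilon$ from $A$ form a $g$-invariant curve $A'$ that misses the cone points. It consists of segments parallel to $A$, joined by a circular arc of angle $e(y)$ about each cone point $y\in A$. These arcs all turn the same way, so one period of $A'$ projects to a loop in $S$ whose holonomy is a rotation by $\pm E$. Hence $E\in\frac{2\pi}{q}\mathbb{Z}$. If $E$ were $0$, then $A'$ would be straight, and so would be an axis of $g$. This contradicts the choice of $p$, because $A'$ meets $[x,p]$ at a point nearer to $x$. Thus $E\geq 2\pi/q$.

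Now let $z$ be the first point of $[x,g^{q+1}p]$ on $A$, and suppose that $d(p,z)>q\ell$. The segments $[x,p]$ and $[x,z]$ meet $A$ only at $p$ and $z$, respectively. By uniqueness of geodesics they agree up to some point $x'$ and are disjoint afterwards. So the geodesic triangle with vertices $x',p,z$ bounds a disk $D\subset H$. Consider the sum $\sum(\pi-\theta(y))$ over $\partial D$. Each of the three vertices contributes at most $\pi$, and every other point contributes at most $0$. The interior of the side $[p,z]$ contains $q$ disjoint periods, which contribute $-qE$. Proposition~\ref{prop:gb} gives
$$2\pi\leq 3\pi-qE\leq\pi,$$
which is absurd. Therefore $d(p,z)\leq q\ell$. Since $[z,g^{q+1}p]\subset A$, the geodesic $[x,g^{q+1}p]$ ends with the segment $[g^qp,g^{q+1}p]$. Continuing it along $A$ gives a local geodesic converging to $g^+$, which must be $[x,g^+)$. The claim follows.

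\medskip
The claim also applies to $g^{-1}$, with the same $p$ and $A$. So $[x,g^-)$ follows $A$ from $g^{-q}p$ on. For $n>2q$ consider the path
$$[x,g^qp]\cup[g^qp,g^{n-q}p]\cup[g^{n-q}p,g^nx].$$
Its first two pieces form an initial segment of $[x,g^+)$. Its last two pieces, read backwards, form an initial segment of $g^n[x,g^-)$. The middle piece has positive length, so the path is a local geodesic, and hence equals $[x,g^nx]$. This proves (i). Adding the lengths of the pieces gives
$$d(x,g^nx)=d(x,g^qp)+(n-2q)\ell+d(g^{-q}p,x),$$
which proves (ii).
\end{proof}

\begin{lem}\label{lem:eight}
Let $a,b\in\pi_1(S)\setminus\{1\}$ be such that $\{b^-,a^+\}$ and $\{a^-,b^+\}$ link. For every $m\in Flat(S,q)$ there is a constant $C$ such that
$$l_m(a^ib^j)=i\,l_m(a)+j\,l_m(b)+C\qquad\text{for all } i,j>2q.$$
\end{lem}

\begin{proof}
Take geodesic lines $L_1$ from $b^-$ to $a^+$ and $L_2$ from $a^-$ to $b^+$. Their ends link, so they meet at a point $x$. Their four halves are the rays $[x,a^\pm)$ and $[x,b^\pm)$. See Figure~\ref{fig:cross}.

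\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (0,0) circle (2.4);
\draw[dashed] (-1.4,-1.95) -- (-1.4,1.95);
\draw[dashed] (1.4,-1.95) -- (1.4,1.95);
\draw[thick,->] (1.4,-1.95) -- (1.4,-1.1) .. controls (1.4,-0.4) and (-1.4,0.4) .. (-1.4,1.1) -- (-1.4,1.95);
\draw[thick,->] (-1.4,-1.95) -- (-1.4,-1.1) .. controls (-1.4,-0.4) and (1.4,0.4) .. (1.4,1.1) -- (1.4,1.95);
\fill (0,0) circle (0.06);
\node at (0,-0.35) {$x$};
\node at (-0.7,0.8) {$L_1$};
\node at (0.7,0.8) {$L_2$};
\node at (-1.65,2.3) {$a^+$};
\node at (-1.65,-2.3) {$a^-$};
\node at (1.7,2.3) {$b^+$};
\node at (1.7,-2.3) {$b^-$};
\end{tikzpicture}
\caption{The choice of $x$. The dashed lines are axes of $a$ and $b$.}
\label{fig:cross}
\end{figure}

Put $u=a^i$ and $v=b^j$, with $i,j>2q$. By Lemma~\ref{lem:loop}(i), applied to $a^{\pm1}$ and $b^{\pm1}$, the paths
$$P_1=[v^{-1}x,x]\cup[x,ux]\qquad\text{and}\qquad P_2=[u^{-1}x,x]\cup[x,vx]$$
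agree near $x$ with $L_1$ and $L_2$, respectively. Now concatenate the translates of $[x,ux]\cup[ux,uvx]$ by all powers of $uv$. The resulting path agrees with $P_1$ near $x$ and with $uP_2$ near $ux$. It is therefore a local geodesic, and so an axis of $uv$. By (G2),
$$l_m(a^ib^j)=d(x,a^ix)+d(x,b^jx).$$
The point $x$ does not depend on $i$ or $j$, so Lemma~\ref{lem:loop}(ii) gives the formula.
\end{proof}

It remains to take $b$ conjugate to $a$ and to tell the resulting curves apart.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $a,t\in\pi_1(S)$ whose hyperbolic axes cross. Any two transversely intersecting closed hyperbolic geodesics provide such a pair. Put $b=tat^{-1}$ and $n=2q_0+k+1$. For $1\leq i\leq k$ let $\gamma_i$ be the class of $a^{n+i}b^{n-i}$, as in \eqref{eq:curves}.

Use the upper half-plane model with $a^-=0$ and $a^+=\infty$, and represent $a$ and $t$ by matrices of determinant $1$:
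$$a=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\quad\lambda>1,\qquad t=\begin{pmatrix}t_{11}&t_{12}\\t_{21}&t_{22}\end{pmatrix}.$$
Since the axes cross, the fixed points of $t$ are real numbers of opposite signs. Their product is $-t_{12}/t_{21}$. Hence $\kappa=t_{12}t_{21}$ is positive, and $t_{11}t_{22}=1+\kappa$. It follows that
$$\frac{b^-}{b^+}=\frac{t(0)}{t(\infty)}=\frac{\kappa}{1+\kappa}\in(0,1).$$
So $b^-$ lies in the bounded interval between $a^-=0$ and $b^+$, while $a^+=\infty$ does not. Thus $\{b^-,a^+\}$ and $\{a^-,b^+\}$ link.

Let $q\leq q_0$ and $m\in Flat(S,q)$. The exponents $n\pm i$ exceed $2q$, and $l_m(b)=l_m(a)$ because $b$ is conjugate to $a$. Lemma~\ref{lem:eight} gives
$$l_m(\gamma_i)=2n\,l_m(a)+C\qquad\text{for } i=1,\ldots,k,$$
so $\gamma_1\equiv_q\cdots\equiv_q\gamma_k$.

Finally, multiplying the matrices gives
$$\tr(a^{n+i}ta^{n-i}t^{-1})=(1+\kappa)(\lambda^{2n}+\lambda^{-2n})-\kappa(\lambda^{2i}+\lambda^{-2i}).$$
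For $1\leq i\leq k<n$ these numbers exceed $2$ and strictly decrease with $i$. An element of trace $T>2$ has hyperbolic length $2\cosh^{-1}(T/2)$. So the $\gamma_i$ have positive and pairwise different hyperbolic lengths. In particular they are nontrivial and pairwise distinct, even as unoriented curves.
\end{proof}

\begin{thm}\label{thm:hyp}
The curves in Theorem~\ref{thm:main} can be chosen to have pairwise different lengths in every hyperbolic metric on $S$.
\end{thm}

\begin{proof}
The circles at infinity of any two hyperbolic metrics on $S$ are $\pi_1(S)$-equivariantly homeomorphic. So the axes of $a$ and $t$ cross in every hyperbolic metric, and the trace computation above applies to each of these metrics.
\end{proof}

\end{document}
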